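# Every subcritical Gaussian multiplicative chaos determines its field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Sheffield and Sun proved that the Liouville measure determines the planar Gaussian free field. Vihko extended this to regular log-correlated fields on $\mathbb R^d$. We prove that every subcritical Gaussian multiplicative chaos determines its field, with no assumption on the covariance, the reference measure or the underlying space. The normalised chaos determines exactly the field modulo constants. A second theorem, which includes the critical case, gives an explicit reconstruction formula that is monotone in the measure. For the free field on a fractal we deduce a necessary and sufficient condition for recovering the harmonic extension.

## 1. Introduction

### 1.1 Previous results

Let $h$ be a Gaussian field, possibly too rough to have point values. Let $M=e^{h-\frac12\mathbb E h^2}\mu$ be its multiplicative chaos [K]. Does $M$ determine $h$? The best results known to us are the following.

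* Berestycki, Sheffield and Sun [BSS, Theorem 1.1] proved this when $\mu$ is Lebesgue measure and $h$ is $\gamma$ times a planar free field, $0<\gamma<2$, plus any continuous function.
* They also treated reference measures with a fractal support $\mathcal A$ and finite $\alpha$-energy, for $\gamma^2<2\alpha$ [BSS, Theorem 1.4]. They recover the harmonic extension of the free field off $\mathcal A$ under two further hypotheses. Hypothesis (P) is a bound $\mu(B(z,r))\ge cr^q$ for $z\in\mathcal A$. Hypothesis (Q) is a polynomial upper bound for harmonic measure on $\mathcal A$.
* Vihko [V] treated all dimensions $d$ and all $\gamma\le\sqrt{2d}$, for covariances $\gamma^2(-\log|y-z|+g(y,z))$ with $g\in H^{d+\varepsilon}_{\rm loc}$. His theorems are for Lebesgue reference measure, with a short discussion of other measures.

Both papers average the logarithm of the local mass and control the error by a Markov property or by scaling. We remove all such structure. Imaginary chaos [AJ] is not considered here.

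### 1.2 Setting

We use Shamov's framework [S]. Let $X=(X_i)$ be the coordinates on $\Omega=\mathbb R^{\mathbb N}$, with the standard Gaussian product measure $\mathbb P$. Let $H=\ell^2$, let $H_0$ be the finitely supported vectors, and let $H_{\mathbb Q}\subset H_0$ be the rational ones. Write $X(v)=\sum v_iX_i$. For a closed subspace $V\subset H$ put $\mathcal F(V)=\sigma(X(v):v\in V)$. All $\sigma$-algebras are completed.

Let $T$ be a standard Borel space with a nonzero finite measure $\mu$. Let $Y:H\to L^0(\mu)$ be continuous and linear. Fix Borel versions $Y_i$ of $Ye_i$ and write $Y(t)=(Y_i(t))_i\in\Omega$. For $\xi\in H_0$ we use the version $Y\xi=\sum\xi_iY_i$. The field is the formal sum $h=\sum X_iY_i$, and
$$\sigma(h):=\mathcal F((\ker Y)^\perp).$$

This has the usual meaning. Suppose $Y(H)\subset L^1(\mu)$, which can always be arranged by passing to an equivalent measure [S, Appendix]. Define $v_A\in H$ by $\langle v_A,\xi\rangle=\int_AY\xi\,d\mu$. Then $h(A):=X(v_A)$ is the integral of $h$ over $A$. These variables generate $\sigma(h)$, because a vector is orthogonal to every $v_A$ exactly when it lies in $\ker Y$.

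**Definition.** A *chaos* for $Y$ is a measurable family $(M_x)_{x\in\Omega}$ of finite measures on $T$, written $M=M_X$, such that:

* **(C1)** $\mu(A)=0$ if and only if $M(A)=0$ a.s.;
* **(C2)** for each $\xi\in H$, $M_{X+\xi}=e^{Y\xi}M_X$ a.s.

It is *subcritical* if $\mathbb EM$ is $\sigma$-finite. We put $Z=M(T)$ and $\bar M=M/Z$.

Shamov requires only $\mathbb EM\ll\mu$. Condition (C1) additionally discards the part of $T$ that $M$ never charges. By Egorov's theorem and continuity of shifts in probability, it suffices to check (C2) for a dense set of $\xi$. A chaos with mean $\mu$ exists exactly when the martingale
$$Z_n(X)=\int\exp\Big(\sum_{i\le n}\big(X_iY_i-\tfrac12Y_i^2\big)\Big)d\mu \tag{1}$$
is uniformly integrable [S].

### 1.3 Results

**Theorem A.** *For every subcritical chaos,*
$$\sigma(M)=\sigma(h).$$
*Moreover $\sigma(\bar M)=\mathcal F(N^\perp)$, where $N=\{\xi\in H:Y\xi\text{ is }\mu\text{-a.e. constant}\}$.*

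The second statement says that $\bar M$, or equivalently an infinite i.i.d. sample from it, determines exactly $h$ modulo additive constants. The covariance need not be logarithmic, $T$ need not be finite-dimensional, and no moment beyond the first is assumed.

**Corollary 1.** *Let $M$ be a subcritical chaos and let $f$ be bounded and measurable. The laws of $M$ and $e^fM$ are equivalent if $f\in Y(H)$, and mutually singular otherwise.*

The second theorem replaces subcriticality by an energy condition. A finite measure $\nu$ has *finite energy* if every $Y_i$ is in $L^1(\nu)$ and $\sum_i(\int Y_i\,d\nu)^2<\infty$. The condition is:

**(E)** Whenever $\mu(A)>0$, the set of $x$ for which $M_x|_A$ dominates a nonzero measure of finite energy is not $\mathbb P$-null.

Call $v\in H$ *positive* if $\langle v,\eta\rangle\le0$ whenever $Y\eta\le0$ a.e. The vectors $v_A$ are examples. Fix $\ell$ with $\mathbb P(Z\le\ell)>0$. For a finite measure $m$ on $T$, define the closed convex set
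$$\mathcal C(m)=\overline{\Big\{\xi\in H_{\mathbb Q}:\int e^{Y\xi}dm\le\ell\Big\}}\subset H .$$

**Theorem B.** *Let $M$ be a chaos satisfying (E), not necessarily subcritical.*

*(i) For every positive unit vector $v$,*
$$X(v)=\lim_{n\to\infty}\Big(\operatorname{dist}(nv,\mathcal C(M))-\mathbb E\operatorname{dist}(nv,\mathcal C(M))\Big)\quad\text{in }L^2.$$
*Consequently $\sigma(M)=\sigma(h)$.*

*(ii) Suppose $T$ is a compact metric space and $Y(H)\subset L^1(\mu)$. For every Borel set $A$ there is a measurable functional $\Theta_A$ such that a.s., simultaneously for all $f\in C(T)$,*
$$\Theta_A(e^fM)=h(A)+\int_Af\,d\mu .$$

Thus $e^fM$ determines $h+f$ for any random continuous $f$, however it depends on $h$.

**Proposition C.** *Condition (E) holds in each of the following cases.*

*(a) $\mathbb EM=\mu$, and for some $c>1$ there is a chaos for $cY$ with mean $\mu$.*

*(b) $M$ is the critical chaos, on a cube in $\mathbb R^d$, of a $\star$-scale invariant field with a smooth radial seed supported in the unit ball.*

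For example, take the covariance $\gamma^2(-\log|y-z|+g(y,z))$ with $g$ merely continuous. Let $\mu$ be any compactly supported measure with
$$\iint|y-z|^{-\alpha}\mu(dy)\mu(dz)<\infty,\qquad 0<\gamma<\sqrt{2\alpha}. \tag{2}$$
The usual chaos then exists [BP, Chapter 3]. Here $H$ is identified with the Cameron–Martin space, and $Y\xi$ is the $L^2(\mu)$ limit of the mollifications of $\xi$. Property (C2) is immediate for continuous $\xi$. The condition on $\gamma$ is open, so case (a) applies and both theorems hold.

The fields in [V] are locally $\star$-scale invariant fields plus continuous functions [JSW, Theorem A]. Hence Theorem B(ii) and Proposition C contain the measurability statements of [BSS, Theorem 1.1] and [V], including the critical one.

Finally we obtain the sharp form of [BSS, Theorem 1.4]. We write $\tilde\xi$ for a quasi-continuous version of $\xi$, and "q.e." for "outside a set of zero capacity".

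**Corollary 2.** *Let $h$ be $\gamma$ times a zero-boundary free field on a bounded planar domain $D$. Let $\mu$ be a probability measure with compact support $\mathcal A\subset D$ satisfying (2). Write $h=\tilde h+h^{\rm har}$ for the Markov decomposition with respect to $D\setminus\mathcal A$. Then $M$ determines $h^{\rm har}$ if and only if*
$$\text{for all }\xi\in H^1_0(D):\qquad\tilde\xi=0\ \ \mu\text{-a.e.}\ \Longrightarrow\ \tilde\xi=0\ \text{ q.e. on }\mathcal A. \tag{3}$$
*Condition (3) can fail. It holds whenever*
$$\int_0^1\frac{dr}{r\log\big(e/\mu(B(z,r))\big)}=\infty\quad\text{for q.e. }z\in\mathcal A. \tag{4}$$
*In particular (P) suffices, and (Q) is unnecessary.*

We do not know whether the field is determined by a chaos that neither is subcritical nor satisfies (E).

### 1.4 Method and credit

To prove Theorem A we sample points from $\bar M$. Given finitely many points, the law of $X$ is a log-concave perturbation of a Gaussian. This bounds the conditional covariance of $X$ given $\bar M$ by the identity. Shift invariance then forces equality in the Gaussian Poincaré inequality, and the equality case identifies $\sigma(\bar M)$.

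Log-concavity of such posteriors is familiar for discretised log-Gaussian Cox processes [MSW]. For the free field, the posteriors have the form of Liouville fields with insertions [DKRV]. Formula (6) below is Shamov's. So is the existence of a covariance kernel, which we reprove in Lemma 4. The barrier argument for Proposition C(b) follows ideas of [DRSV] and [L].

## 2. Shift-invariant $\sigma$-algebras

We use the following standard fact.

**(F)** If a random variable is a.s. invariant under each shift in a dense subset of a closed subspace $V$, then it is $\mathcal F(V^\perp)$-measurable.

Indeed, for such a bounded $F$, the continuous function $\xi\mapsto\mathbb E[Fe^{X(\xi)-|\xi|^2/2}]=\mathbb EF(X+\xi)$ depends only on the projection of $\xi$ on $V^\perp$. The exponentials are total in $L^2$, so $F=\mathbb E[F\mid\mathcal F(V^\perp)]$.

For any chaos, (F) gives $\sigma(M)\subset\sigma(h)$. The event $\{M(A)>0\}$ is shift-invariant, so (F) also gives $M(A)>0$ a.s. whenever $\mu(A)>0$.

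Next is a form of the Gaussian Poincaré inequality with its equality case.

**Lemma 1.** *Let $F:\Omega\to\mathbb R$ be measurable. Suppose that for each $i$ the quotients $j\,(F(X+e_i/j)-F(X))$, $j\ge1$, are bounded by a constant and converge a.s. to a limit $\partial_iF$. If $\mathbb E|\nabla F|^2:=\sum_i\mathbb E(\partial_iF)^2$ is finite, then $F\in L^2$ and*
$$\operatorname{Var}F\le\mathbb E|\nabla F|^2 .$$
*Equality implies $F=\mathbb EF+X(w)$ for some $w\in H$.*

*Proof.* First let $F\in L^2$. For a polynomial $p$, the Cameron–Martin formula gives
$$\mathbb E[F(X+se_i)p(X)]=\mathbb E[F(X)p(X-se_i)e^{sX_i-s^2/2}].$$
Taking difference quotients at $s=0$ yields $\mathbb E[p\,\partial_iF]=\mathbb E[F\,(X_ip-\partial_ip)]$. Apply this to the normalised Hermite polynomials. If $\hat F(\beta)$ are the Hermite coefficients of $F$, we obtain
$$\mathbb E|\nabla F|^2=\sum_\beta|\beta|\,\hat F(\beta)^2 .$$
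Both assertions follow.

For general $F$, apply the inequality to $L\tanh(F/L)$ and let $L\to\infty$. With $X'$ an independent copy of $X$, Fatou's lemma gives $\mathbb E(F(X)-F(X'))^2<\infty$. Hence $F\in L^2$. ∎

Call a sub-$\sigma$-algebra $\mathcal G$ *shift-invariant* if $G(X+\xi)$ is $\mathcal G$-measurable whenever $G$ is and $\xi\in H$.

**Proposition 2.** *Let $\mathcal G$ be shift-invariant, and suppose $\operatorname{Var}(X(v)\mid\mathcal G)\le|v|^2$ a.s. for every $v\in H_0$. Then there is an orthogonal projection $\Pi$ of $H$ such that $\mathbb E[X(v)\mid\mathcal G]=X(\Pi v)$ for all $v\in H$.*

Shift invariance alone is not enough, as $\sigma(X_1\bmod1)$ shows.

*Proof.* Let $\pi(x,dy)$ be a regular conditional law of $X$ given $\mathcal G$. For a.e. $x$, all coordinates have all exponential moments under $\pi(x,\cdot)$. Let $\Sigma(x)$ be the covariance matrix of this law. The hypothesis, used for $v\in H_{\mathbb Q}$, shows that $\Sigma$ is a.s. an operator on $H$ with $0\le\Sigma\le I$. Hence $\Sigma^2\le\Sigma$.

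Let $p$ be a polynomial, $\psi=\mathbb E[p\mid\mathcal G]$ and $\xi\in H_0$. For bounded $\mathcal G$-measurable $G$,
$$\mathbb E\big[(\psi-p)(X+\xi)\,G(X)\,e^{-X(\xi)-|\xi|^2/2}\big]=\mathbb E\big[(\psi-p)(X)\,G(X-\xi)\big]=0 .$$
Since $\psi(X+\xi)$ is $\mathcal G$-measurable, this gives
$$\psi(X+\xi)=\frac{\int p(y+\xi)e^{-\langle y,\xi\rangle}\pi(X,dy)}{\int e^{-\langle y,\xi\rangle}\pi(X,dy)}\quad\text{a.s.} \tag{5}$$

Fix $v\in H_0$ and put $R=X(v)-\mathbb E[X(v)\mid\mathcal G]$. Fix $i$, and let $m(s)$ be the mean of $\langle y,v\rangle$ under the probability measure proportional to $e^{-sy_i}\pi(X,dy)$. The function $m$ is a.s. smooth, and $-m'(s)$ is the covariance of $\langle y,v\rangle$ and $y_i$ under that measure. By (5) for polynomials of degrees one and two, for each $s$ we have a.s.
$$R(X+se_i)=X(v)-m(s),\qquad -m'(s)=\langle\Sigma(X+se_i)v,e_i\rangle .$$
So a.s. $|m'(s)|\le|v|$ for all rational $s$, and hence for all $s$. Lemma 1 therefore applies to $R$, with $\nabla R=\Sigma v$. It yields
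$$\mathbb ER^2\le\mathbb E|\Sigma v|^2\le\mathbb E\langle v,\Sigma v\rangle=\mathbb ER^2 .$$
Equality holds throughout, so $R=X(w)$ for some $w\in H$.

By density, conditional expectation maps the closed space $\{X(v):v\in H\}$ into itself. Its restriction to this space is an orthogonal projection. ∎

## 3. Proof of Theorem A

It is enough to prove the statement about $\bar M$. Indeed, add to $T$ a point $*$ with $\mu$-mass and $M$-mass one, and put $Y(*)=0$. The new normalised chaos generates the same $\sigma$-algebra as $M$, and the new space $N$ is $\ker Y$.

Multiplying $M$ by a bounded, strictly positive deterministic function does not change $\sigma(\bar M)$. We may also replace $\mu$ by an equivalent measure. So we assume that $\mathbb EM=\mu$ is a probability measure.

For Borel $F\ge0$ we then have [S]
$$\mathbb E\int F(X,t)\,M(dt)=\int\mathbb EF(X+Y(t),t)\,\mu(dt). \tag{6}$$
To see this, take $F=e^{X(\xi)}1_A(t)$ with $\xi\in\mathbb R^n$ and $Y_1,\dots,Y_n$ bounded on $A$. By (C2) and the Cameron–Martin formula, both sides equal $e^{|\xi|^2/2}\int_Ae^{Y\xi}d\mu$. These Laplace transforms determine the two measures.

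Formula (6) shows that $Y$ and $\mu$ determine $M$. It also shows that $X+Y(t)$ has law $Z\,\mathbb P$ under $\mathbb P\otimes\mu$. Therefore the function $Z_n$ in (1) is $\mathbb E[Z\mid X_1,\dots,X_n]$, and $Z_n\to Z$ a.s. Each $\log Z_n$ is finite, and convex by Hölder's inequality.

### 3.1 The many-point formula

For $a\in[-1,1]^{\mathbb N}$ put $X^a=(X_i+a_iY_i(t))_i$, a random variable on $(\Omega\times T,\mathbb P\otimes\mu)$.

**Lemma 3.** *Let $F:\Omega\to\mathbb R$ be Borel. If $a^{(n)}\to a$ coordinatewise, then $F(X^{a^{(n)}})\to F(X^a)$ in probability.*

*Proof.* Let $X'$ be an independent copy of $X$. With coordinatewise products, $X^a$ has the law of $a(X+Y(t))+\sqrt{1-a^2}\,X'$. So for Borel $B\subset\Omega$ and $L>0$,
$$(\mathbb P\otimes\mu)(X^a\in B)=\mathbb E\big[Z\,1_B(aX+\sqrt{1-a^2}X')\big]\le L\,\mathbb P(B)+\mathbb E[Z;Z>L].$$
This bound is uniform in $a$. By Lusin's theorem, $F$ agrees with a continuous function outside a set of arbitrarily small $\mathbb P$-measure. The claim is clear for continuous functions, so it follows for $F$. ∎

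The vector $Y(t)$ is usually not in $H$. The next lemma says that shifting by it nevertheless creates no singular part.

**Lemma 4.** *There is a Borel function $K:T^2\to\mathbb R$ such that*
$$M_{x+Y(t)}=e^{K(t,\cdot)}M_x\qquad\text{for }\mathbb P\otimes\mu\text{-a.e. }(x,t).$$

*Proof.* Put $K_n(t,u)=\sum_{i\le n}Y_i(t)Y_i(u)$. By Fubini, (C2) holds a.e. for shifts that are measurable $\mathbb R^n$-valued functions of $t$.

For $m<n$, let $a$ be the indicator of $(m,n]$ and let $\Delta=K_n-K_m$. Since $e^s+e^{-s}-2\ge s^2$,
$$\int(\Delta(t,u)^2\wedge1)\,M(du)\le Z(X^a)+Z(X^{-a})-2Z(X).$$
By Lemma 3, the right side tends to zero in probability as $m,n\to\infty$. The left side is at most $Z$. Taking expectations gives $\iint(\Delta^2\wedge1)\,d\mu\,d\mu\to0$. So $K_n$ converges in measure to some $K$.

Let $a^{(n)}$ be the indicator of $[1,n]$. By Lemma 3 and $\mathbb EM=\mu$, we can pass to a subsequence along which the following hold for a.e. $(x,t)$:

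* $K_n(t,\cdot)\to K(t,\cdot)$, $M_x$-a.e.;
* $\int e^{K_n(t,\cdot)}dM_x=Z(X^{a^{(n)}})$ has a finite limit.

Fatou's lemma gives $\int e^{K(t,\cdot)}dM_x<\infty$.

Fix $0<s<1$ and a Borel set $A$. The functions $e^{sK_n(t,\cdot)}$ are bounded in $L^{1/s}(M_x)$, hence uniformly integrable. Therefore
$$M_{X^{sa^{(n)}}}(A)=\int_Ae^{sK_n(t,\cdot)}dM\longrightarrow\int_Ae^{sK(t,\cdot)}dM\quad\text{a.e.}$$
Lemma 3 identifies the limit as $M_{X+sY(t)}(A)$.

Now let $s\uparrow1$ along a sequence. Using Lemma 3 on one side and dominated convergence on the other, we get $M_{X+Y(t)}(A)=\int_Ae^{K(t,\cdot)}dM$ a.e. Finally let $A$ range over a countable generating algebra. ∎

For $\mathbf t=(t_1,\dots,t_k)$ put $S(\mathbf t)=\sum_iY(t_i)$ and $J(\mathbf t)=\exp\sum_{i<j}K(t_i,t_j)$. Then for Borel $F\ge0$,
$$\mathbb E\int F(X,\mathbf t)\,M^{\otimes k}(d\mathbf t)=\int J(\mathbf t)\,\mathbb EF(X+S(\mathbf t),\mathbf t)\,\mu^{\otimes k}(d\mathbf t). \tag{7}$$
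This follows by induction on $k$. Apply (6) in the variable $t_1$. By Lemma 4, each remaining factor becomes $e^{K(t_1,t_j)}M(dt_j)$. Then apply the case $k-1$. Both sides may be infinite.

### 3.2 The conditional covariance

**Proposition 5.** *For every $v\in H_0$, $\operatorname{Var}(X(v)\mid\bar M)\le|v|^2$ a.s.*

*Proof.* Given $X$, sample $t_1,t_2,\dots$ independently from $\bar M$. Fix $k$, and write $\mathbf t=(t_1,\dots,t_k)$ and $S=S(\mathbf t)$.

Apply (7) to the indicator of the $\mathbb P$-null set where $Z=0$ or $Z_n\not\to Z$. Since $J>0$, for $\mu^{\otimes k}$-a.e. $\mathbf t$ we get
$$Z_n(x+S)\to Z(x+S)\in(0,\infty)\quad\text{for }\mathbb P\text{-a.e. }x.$$
Next apply (7) to $FZ^{-k}$. It shows that the conditional law of $X-S$ given $\mathbf t$ is proportional to
$$e^{-\Phi(x)}\,\mathbb P(dx),\qquad\Phi(x)=k\log Z(x+S).$$
Taking $F=1$ shows that the normalising constant is finite for a.e. $\mathbf t$. The function $\Phi$ is the a.e. limit of $\Phi_n(x)=k\log Z_n(x+S)$, which is a finite convex function of $n$ coordinates.

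The Brascamp–Lieb inequality [BL] states that for convex $\Psi:\mathbb R^n\to\mathbb R$, the probability density proportional to $e^{-\Psi(x)-|x|^2/2}$ has covariance at most $I$. Apply it to $\Psi=\max(\Phi_n,-L)$. Let $n\to\infty$ and then $L\to\infty$. The normalising constants converge, first by bounded and then by monotone convergence, so the densities converge a.e. Write the variance as half the double integral of $\langle x-y,v\rangle^2$ and use Fatou's lemma. This gives
$$\operatorname{Var}(X(v)\mid t_1,\dots,t_k)\le|v|^2\quad\text{a.s.}$$

By martingale convergence, the same bound holds given the whole sequence $(t_i)$. This sequence determines $\bar M$ by the law of large numbers, and it is conditionally independent of $X$ given $\bar M$. So conditioning $X$ on $(t_i)$ is the same as conditioning on $\bar M$. ∎

### 3.3 Conclusion

Let $\mathcal G=\sigma(\bar M)$. By (C2), $\mathcal G$ is shift-invariant and $\bar M$ is unchanged by shifts in $N$. So (F) gives $\mathcal G\subset\mathcal F(N^\perp)$.

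Propositions 2 and 5 give a projection $\Pi$ with $\mathbb E[X(v)\mid\mathcal G]=X(\Pi v)$. For $v$ in the range of $\Pi$, the variable $X(v)$ is $\mathcal G$-measurable. It therefore remains to prove $\ker\Pi\subset N$.

Let $\Pi v=0$ and put $G=\int\arctan(Yv)\,d\bar M$. Since $G(X+sv)$ is bounded and $\mathcal G$-measurable,
$$\frac d{ds}\mathbb EG(X+sv)=\mathbb E[X(v)G(X+sv)]=0 .$$
On the other hand, Chebyshev's association inequality gives
$$G(X+v)=\frac{\int\arctan(Yv)\,e^{Yv}d\bar M}{\int e^{Yv}d\bar M}\ge G(X),$$
with equality only if $Yv$ is $M$-a.e. constant. The two sides have the same mean, so a.s. $Yv$ is $M$-a.e. constant.

If $Yv$ were not $\mu$-a.e. constant, then for some $c$ both $\{Yv<c\}$ and $\{Yv>c\}$ would have positive $\mu$-measure. Both would then a.s. have positive $M$-measure, a contradiction. Thus $v\in N$, and Theorem A is proved. ∎

*Proof of Corollary 1.* If $f=Y\xi$, use (C2) and the Cameron–Martin theorem.

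Otherwise add an independent coordinate $X_0$ with $Y_0=f$. Then $e^{X_0f}M$ is a subcritical chaos, and $e_0$ is orthogonal to the kernel of the extended operator. By Theorem A, $X_0=\Psi(e^{X_0f}M)$ a.s. for some measurable $\Psi$. By Fubini there is an $s$ such that $\Psi(e^{sf}M)=s$ and $\Psi(e^{(s+1)f}M)=s+1$ a.s. The functional $m\mapsto\Psi(e^{sf}m)$ separates the two laws. ∎

## 4. Proof of Theorem B

Write $\mathcal C=\mathcal C(M)$. By (C2), a.s.
$$\mathcal C(M_{X+\xi})=\mathcal C-\xi\quad\text{for all }\xi\in H_{\mathbb Q}. \tag{8}$$
The event $\{\mathcal C\ne\emptyset\}$ is thus invariant, and it contains $\{Z\le\ell\}$. By (F) it has probability one. Distances to $\mathcal C$ are measurable, since they are infima over a countable set.

**Step 1: the recession cone is deterministic.** For $\xi_0\in\mathcal C$, the closed convex sets $(\mathcal C-\xi_0)/n$ decrease to the recession cone $\Gamma$ of $\mathcal C$. This cone does not depend on $\xi_0$.

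Let $p_n(w)$ be the nearest point of $\mathcal C$ to $nw$. Then $(p_n(w)-\xi_0)/n$ is the projection of $w-\xi_0/n$ on $(\mathcal C-\xi_0)/n$. Projections on closed convex sets are 1-Lipschitz. For decreasing sets with nonempty intersection, they converge in norm to the projection on the intersection. Hence
$$p_n(w)/n\to P_\Gamma w. \tag{9}$$
In particular $\operatorname{dist}(w,\Gamma)=\lim_n n^{-1}\operatorname{dist}(nw,\mathcal C)$ is measurable. It is invariant by (8), so it is a.s. constant by (F). Letting $w$ range over a countable dense set shows that $\Gamma$ is a.s. equal to a deterministic cone.

**Step 2: $Y\eta\le0$ a.e. for every $\eta\in\Gamma$.** Suppose this fails for some $\eta$. By continuity of $Y$ and Egorov's theorem, there are $\eta_j\in H_0$ converging to $\eta$, a number $\delta>0$, and a set $A$ with $\mu(A)>0$ on which $Y\eta_j\ge\delta$ for all $j$.

By (E), we can choose a realisation in which $\mathcal C$ has recession cone $\Gamma$ and some nonzero $\nu\le M|_A$ has finite energy. Put $b=(\int Y_i\,d\nu)_i\in H$. For $\xi$ in the set whose closure is $\mathcal C$,
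$$\langle b,\xi\rangle=\int Y\xi\,d\nu\le\int e^{Y\xi}dM\le\ell .$$
So $\langle b,\cdot\rangle$ is bounded above on $\mathcal C$, which forces $\langle b,\eta\rangle\le0$. But $\langle b,\eta\rangle=\lim_j\int Y\eta_j\,d\nu\ge\delta\nu(A)>0$, a contradiction.

**Step 3: the formula.** Let $v$ be a positive unit vector. By Step 2, $\langle v,\eta\rangle\le0$ on $\Gamma$, so $P_\Gamma v=0$. Put $\rho_n(m)=\operatorname{dist}(nv,\mathcal C(m))$ and $F_n=\sqrt{1+\rho_n(M)^2}$. By (8),
$$F_n(X+\xi)=\sqrt{1+\operatorname{dist}(nv+\xi,\mathcal C)^2}\qquad(\xi\in H_{\mathbb Q}).$$
The squared distance to a closed convex set is differentiable, with gradient $2(y-P_{\mathcal C}y)$ at $y$. Hence $F_n$ satisfies the hypotheses of Lemma 1, with
$$\nabla F_n=\frac{nv-p_n(v)}{\sqrt{1+|nv-p_n(v)|^2}} .$$
This vector has norm at most one, and by (9) it tends to $v$ a.s. Lemma 1 gives
$$\operatorname{Var}(F_n-X(v))\le\mathbb E|\nabla F_n-v|^2\to0 .$$
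Also $0\le F_n-\rho_n(M)\le1$, and this difference tends to zero a.s. because $\rho_n(M)/n\to1$. This proves the formula in (i).

The positive vectors form the polar of the closed convex cone $\{\eta:Y\eta\le0\}$. By the bipolar theorem, a vector orthogonal to all of them lies in $\ker Y$. So their closed span contains $(\ker Y)^\perp$, and $\sigma(h)\subset\sigma(M)$.

**Step 4: continuous perturbations.** Fix $B$ with $\mu(B)>0$. Add an independent coordinate $X_0$ with $Y_0=1$. The chaos $e^{X_0}M|_B$ on $B$ satisfies (E), and $w=(\mu(B),v_B)$ is a nonzero positive vector for it.

Apply (i) with $v=w/|w|$, and choose a subsequence $n_j$ along which the convergence is almost sure. With $c_j$ the centring constants, put
$$\Psi_B(m)=|w|\limsup_j\big(\rho_{n_j}(m|_B)-c_j\big)\in[-\infty,\infty].$$
Increasing $m$ shrinks $\mathcal C(m)$, so $\Psi_B$ is nondecreasing in $m$.

We have $\Psi_B(e^{X_0}M)=h(B)+X_0\mu(B)$ a.s. By Fubini, a.s. $\Psi_B(e^sM)=h(B)+s\mu(B)$ for almost every real $s$. By monotonicity this holds for every $s$. Hence a.s., for all $f\in C(T)$,
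$$h(B)+\mu(B)\inf_Bf\le\Psi_B(e^fM)\le h(B)+\mu(B)\sup_Bf .$$

Take finite Borel partitions $\mathcal P_n$ of $A$ with mesh tending to zero, and discard their $\mu$-null cells. By uniform continuity of $f$, the functional $\Theta_A=\limsup_n\sum_{B\in\mathcal P_n}\Psi_B$ satisfies (ii). Undefined sums may be set to zero. ∎

## 5. Proof of Proposition C

**(a)** Let $M'$ be the chaos for $cY$, and let $\mu(A)>0$. After shrinking $A$, we may assume that each $Y_i$ is bounded on $A$.

Let $X'$ be an independent copy of $X$, and put $U=c^{-1}X+\sqrt{1-c^{-2}}\,X'$. Then $\mathbb E[M'_U\mid X]$ is a chaos for $Y$ with mean $\mu$. By (6) it equals $M$. Put
$$G=e^{-M'_U(A)},\qquad\nu=\mathbb E\big[G\,M'_U|_A\ \big|\ X\big].$$
Then $0\ne\nu\le M|_A$ a.s.

Shifting $X'$ by $se_i$ multiplies $M'_U$ by $\exp(s\sqrt{c^2-1}\,Y_i)$. The resulting derivative of $G$ in $s$ is bounded, because $Y_i$ is bounded on $A$ and $ze^{-z}\le1$. Gaussian integration by parts gives
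$$\mathbb E[X_i'G\mid X]=-\sqrt{c^2-1}\int Y_i\,d\nu .$$
By Bessel's inequality, $(c^2-1)\sum_i(\int Y_i\,d\nu)^2\le\mathbb E[G^2\mid X]\le1$. So (E) holds.

**(b)** Let $T$ be a closed cube, $\mu$ Lebesgue measure and $\gamma=\sqrt{2d}$. Let $\kappa$ be the seed covariance, with $\kappa(0)=1$. Then $h=\gamma\lim_{s\to\infty}\varphi_s$, where
$$\mathbb E\varphi_s(y)\varphi_{s'}(z)=\int_0^{s\wedge s'}\kappa(e^r(y-z))\,dr .$$
Put $\tau=\tau(y,z)=\log^+(1/|y-z|)$. The covariance of $h$ is bounded in absolute value by $\gamma^2\tau$. We use the Karhunen–Loève expansion of $h$, for which the functions $Y_i$ are continuous.

For $\beta>0$ define
$$B_s(y)=\beta+\gamma s-\varphi_s(y),\qquad w_s(y)=B_s(y)\,e^{\gamma\varphi_s(y)-\gamma^2s/2}\,1\{B_r(y)>0\ \forall r\le s\}.$$
We use two known facts.

* The martingale $w_s\,dy$ converges a.s. to a measure $M^\beta$ with mean $\beta\,dy$, and $M^\beta$ increases to the critical chaos $M$ as $\beta\to\infty$ [DRSV]. This gives (C1).
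* Up to a constant, $M$ is the limit in probability of $\sqrt{\log(1/\varepsilon)}\,e^{h_\varepsilon-\frac12\mathbb Eh_\varepsilon^2}dy$, where $h_\varepsilon$ is a mollification of $h$ [JS, P]. So $M$ is a function of $h$. Property (C2) holds when $Y\xi$ is continuous, and hence for all $\xi$.

Under the probability measure with density $w_s(y)/\beta$, the process $(B_r(y))_{r\le s}$ is a three-dimensional Bessel process started at $\beta$. By the Dvoretzky–Erdős test, we can fix $\beta$ so large that this process stays above $r^{1/4}$ forever with some probability $p>0$. Then
$$\tilde w_s(y)=w_s(y)\,1\{B_r(y)\ge r^{1/4}\ \forall r\le s\}$$
is a nonnegative supermartingale with mean between $\beta p$ and $\beta$. Since $\gamma>1$ and $\gamma\varphi_r-\gamma^2r/2=\gamma\beta+rd-\gamma B_r$, it satisfies the deterministic bound $\tilde w_r\le Ce^{rd-r^{1/4}}$.

After time $\tau$, the increments of $\varphi$ at $y$ and at $z$ are independent. So, with $r=s\wedge\tau$,
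$$\mathbb E[\tilde w_s(y)\tilde w_s(z)]\le\mathbb E[\tilde w_r(y)\tilde w_r(z)]\le C\beta e^{rd-r^{1/4}}\le C'e^{\tau d-\tau^{1/4}} .$$
Let $\mu(A)>0$ and $\nu_s=1_A\tilde w_s\,dy$. Integrating in polar coordinates gives
$$\sup_s\mathbb E\iint(1+\tau)\,d\nu_s\,d\nu_s<\infty. \tag{10}$$

By supermartingale convergence, $\nu_s$ converges weakly a.s. along the integers to a measure $\nu\le M^\beta$. We have $\mathbb E\nu\le\beta1_A\,dy$, so $\nu\le M|_A$. By (10) the total masses are bounded in $L^2$, so $\mathbb E\nu(T)\ge\beta p\mu(A)>0$. Finally, by continuity of the $Y_i$,
$$\sum_i\Big(\int Y_i\,d\nu\Big)^2\le\liminf_s\sum_i\Big(\int Y_i\,d\nu_s\Big)^2\le\gamma^2\liminf_s\iint\tau\,d\nu_s\,d\nu_s .$$
This is a.s. finite by (10) and Fatou's lemma. So (E) holds. ∎

## 6. Proof of Corollary 2

Let Cap denote the $H^1(\mathbb R^2)$ capacity. We use three facts from potential theory [AH, Chapters 2, 6 and 9].

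1. $H^1_0(D\setminus\mathcal A)=\{\xi\in H^1_0(D):\tilde\xi=0\text{ q.e. on }\mathcal A\}$.
2. If a Borel set $E$ carries a probability measure $\nu$, then $\operatorname{Cap}(E)\ge c\big/\iint(1+\log^+|y-y'|^{-1})\,d\nu\,d\nu$.
3. A quasi-continuous function is finely continuous q.e. A set $E$ is not thin at $z$ if $\int_0^1\operatorname{Cap}(E\cap B(z,r))\,dr/r=\infty$ (Wiener's criterion).

Identify $H$ with $H^1_0(D)$, so that $Y\xi=\gamma\tilde\xi$. This is well defined because $\mu$ charges no set of zero capacity.

The distribution $h^{\rm har}$ generates $\mathcal F(H^1_0(D\setminus\mathcal A)^\perp)$. By Theorem A, $M$ generates $\mathcal F((\ker Y)^\perp)$. So $M$ determines $h^{\rm har}$ exactly when $\ker Y\subset H^1_0(D\setminus\mathcal A)$. By fact 1, this is (3).

Now assume (4). Suppose that $E=\{\tilde\xi=0\}$ has full $\mu$-measure. For $z\in\mathcal A$, let $\nu$ be the normalised restriction of $\mu$ to $B(z,r)$. Jensen's inequality and (2) give
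$$\iint\log^+\frac1{|y-y'|}\,d\nu\,d\nu\le\frac1\alpha\log\Big(1+\frac C{\mu(B(z,r))^2}\Big).$$
By fact 2, $\operatorname{Cap}(E\cap B(z,r))\ge c'/\log(e/\mu(B(z,r)))$. By (4) and fact 3, for q.e. $z\in\mathcal A$ the set $E$ is not thin at $z$ and $\tilde\xi$ is finely continuous at $z$. At such a point $\tilde\xi(z)=0$. This proves (3). Hypothesis (P) implies (4), since $\int_0dr/(r\log(1/r))$ diverges.

To see that (3) can fail, let $\mathcal A$ be a closed disc. Choose a dense open set $U\subset\mathcal A$ whose capacity relative to $D$ is smaller than that of $\mathcal A$; a union of sufficiently small discs will do. Let $\mu$ be normalised Lebesgue measure on $U$. The difference of the equilibrium potentials of $\mathcal A$ and $U$ vanishes $\mu$-a.e. It cannot vanish q.e. on $\mathcal A$, since then the two capacities would be equal. ∎
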